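\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vl}{\int_{1-i\infty}^{1+i\infty}}

\begin{document}

\title[Log-concavity of the Wright function]{Log-concavity of the Wright function via exponential functionals of subordinators and self-similar branching processes with immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wright function, exponential functional, log-concavity, Mittag-Leffler function, Tur\'an inequalities}

\begin{abstract}
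For $0<\alpha<1$ and $\beta\geq0$, the Wright function
\[
F(x)=\sum_{k\geq0}\frac{(-x)^k}{k!\,\Gamma(\beta-k\alpha)},\quad x\geq 0,
\]
is proportional to the density of the exponential functional of the subordinator whose Laplace exponent is the Pochhammer symbol $(\beta+\alpha s)_\alpha$. Ferreira and Simon conjectured that $F$ is log-concave as soon as $F'(0)^2\geq F(0)F''(0)$. They also conjectured that $F$ is log-concave exactly when the Mittag-Leffler function $E_{\alpha,\alpha+\beta}$ generates a generalized entropy. We settle both conjectures. There is a constant $\beta_0\approx0.12$, defined through the gamma function, such that both are true for every $\beta\geq\beta_0$ and both are false for every $\beta<\beta_0$. For each $\beta<1$, log-concavity holds precisely up to a critical value of $\alpha$. We also show that the exponential functional of an arbitrary subordinator has an increasing failure rate.
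\end{abstract}

\maketitle

\section{Introduction}

Exponential functionals of L\'evy processes describe the lifetimes and the entrance laws of self-similar Markov processes, and they provide a probabilistic approach to many special functions. Accounts of the subject can be found in the surveys of Bertoin and Yor \cite{BY} and of Minchev and Savov \cite{MS}. A basic example is the Wright function
\begin{equation}\label{eq:def}
F_b(x)=\sum_{k\geq0}\frac{(-x)^k}{k!\,\Gamma(b-k\alpha)},\qquad 0<\alpha<1,\ b\in\R .
\end{equation}
For $\beta\geq0$, the function $F=F_\beta$ is a multiple of a probability density on $(0,\infty)$, and its Laplace transform is the Mittag-Leffler function $\Lap(\lambda)=E_{\alpha,\alpha+\beta}(-\lambda)$. The family contains the Mittag-Leffler distribution and the fundamental solutions of time-fractional diffusion equations.

Ferreira and Simon \cite{FS} studied the following three properties.
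\begin{enumerate}
\item[(A)] $F$ is log-concave on $(0,\infty)$.
\item[(B)] $2\Lap'(\lambda)^2\geq\Lap(\lambda)\Lap''(\lambda)$ for all $\lambda\geq0$.
\item[(C)] $F'(0)^2\geq F(0)F''(0)$, that is, $\dfrac{1}{\Gamma(\beta-\alpha)^2}\geq\dfrac{1}{\Gamma(\beta)\Gamma(\beta-2\alpha)}$.
\end{enumerate}
Property (B) means that $p\mapsto p\,\Lap^{-1}(p)$ is concave. This is the condition under which the inverse of the Mittag-Leffler function can replace the logarithm in the definition of entropy. For $0<\beta<1$, property (C) reads $\alpha\leq\alpha_*(\beta)$ for some $\alpha_*(\beta)<1$. For $\beta=0$ it always holds, and we set $\alpha_*(0)=1$.

It is proved in \cite{FS} that (A) holds when $\beta\geq\alpha$, and when $\beta=0$ and $\alpha\leq4/5$. It is also proved there that on the line $\beta=1-\alpha$ the three properties are equivalent, with threshold $\alpha=0.771667\ldots$. For the remaining parameters, Ferreira and Simon conjecture that (A) is equivalent to (C), and that (A) is equivalent to (B). We know of no later progress on these questions.

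In this paper we decide both conjectures for every value of $\beta$. The answer depends on the second Tur\'an inequality at the origin. We show that the system
\begin{equation}\label{eq:system}
F'(0)^2=F(0)F''(0),\qquad F''(0)^2=F'(0)F'''(0)
\end{equation}
has a single solution $(\alpha_0,\beta_0)$ in $(0,1)^2$. Numerically $\alpha_0\approx0.82$ and $\beta_0\approx0.12$; these values are not used in the proofs. If $\beta\geq\beta_0$, the three properties are equivalent. If $\beta<\beta_0$, neither (B) nor (C) implies (A). For every $\beta<1$ there is a critical index $\alpha_c(\beta)$ such that (A) holds if and only if $\alpha\leq\alpha_c(\beta)$. The full statement is Theorem \ref{thm:main}.

Our approach comes from Patie \cite{Patie}. He considered L\'evy processes whose exponents are Pochhammer symbols and related their exponential functionals to self-similar continuous state branching processes with immigration. He then used the probabilistic structure to obtain shape properties and zeros of Wright functions. Here, the exponential functional of a subordinator with a Pochhammer exponent gives an equation for $F$, and this equation propagates log-concavity from infinity back to the mode. Next, approximation by the entrance laws of the branching processes bounds the number of sign changes of the derivatives of $F$. This reduces log-concavity before the mode to finitely many Tur\'an inequalities, which we analyse exactly. Finally, we prove that log-concavity can only be lost, and never regained, as $\alpha$ increases.

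The first step is not specific to Pochhammer exponents. It shows that the exponential functional of every subordinator has a log-concave survival function (Theorem \ref{thm:ifr}), a fact that we have not found in the literature.

Section 2 recalls some formulae and contains the counts of sign changes. Section 3 deals with exponential functionals of subordinators. The main theorem is stated and proved in Section 4, and Section 5 collects a few remarks.

\section{Recalls and preliminary results}

\subsection{The Wright function}
We use the following classical facts, see \cite{Wright} and \cite[Section 1]{FS}. We have $F_b'=-F_{b-\alpha}$ and
\begin{equation}\label{eq:hankel}
t^{b-1}F_b(xt^{-\alpha})=\frac1{2\pi i}\int_H e^{\lambda t-x\lambda^\alpha}\lambda^{-b}\,d\lambda,\qquad t>0,\ x\in\R,
\end{equation}
where $H$ is a Hankel contour. As $x\to\infty$ in a sector around the positive axis,
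\begin{equation}\label{eq:asy}
F_b(x)\sim C\,Y^{1/2-b}e^{-Y},\qquad Y=(1-\alpha)(\alpha^\alpha x)^{1/(1-\alpha)},
\end{equation}
with $C=C(\alpha,b)>0$. For $\beta\geq0$, the function $F=F_\beta$ is positive on $(0,\infty)$ and
\begin{equation}\label{eq:mellin}
M(s):=\int_0^\infty x^{s-1}F(x)\,dx=\frac{\Gamma(s)}{\Gamma(\beta+\alpha s)},\qquad \Re(s)>0 .
\end{equation}
By \eqref{eq:asy}, all derivatives of $F$ decay faster than exponentially. Cauchy's estimates applied to $\log F+Y=O(\log|x|)$ show moreover that $(\log F)''(x)<0$ for large $x$.

Suppose that $1/2<\alpha<1$ and $0\leq\beta<1$, and set
\[
a=1/\alpha\in(1,2),\qquad \gamma=1-a(1-\beta)\in(-1,1).
\]
In \eqref{eq:hankel} take $t=1$, choose $H$ along the rays $\arg\lambda=\pm\pi a/2$, and substitute $s=\lambda^\alpha$. After a shift of the contour we get
\begin{equation}\label{eq:dual}
F(x)=\frac{a}{2\pi i}\vl s^{-\gamma}e^{s^a-xs}\,ds,\qquad x\in\R .
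\end{equation}

\subsection{A count of sign changes}
The next proposition belongs to the circle of ideas around the bell-shape of stable densities, due to Simon \cite{Simon} and Kwa\'snicki \cite{Kw}. Its first part can also be deduced from \cite{Kw}. We give a direct proof of both parts.

\begin{prop}\label{prop:count}
\begin{enumerate}
\item For $b<1$, the function $F_b$ changes sign at most $-\lfloor b\rfloor$ times on $(0,\infty)$.
\item Let $1/2<\alpha<1$, $0\leq\beta<1$, $c\in\R$ and $\eta>0$. Then the function $F''-2cF'+(c^2+\eta)F$ changes sign at most three times on $\R$.
\end{enumerate}
\end{prop}

Both parts are limiting cases of the following lemma.

\begin{lemma}\label{lem:count}
Let $G$ be holomorphic on $\C\setminus(-\infty,0]$, real on $(0,\infty)$, and continuous up to each side of $(-\infty,0)$. Assume that $G(-u-i0)=r(u)e^{i\pi\vartheta(u)}$ for $u>0$, where $r>0$ and $\vartheta$ is continuous and non-decreasing from $\vartheta(0+)=b<1$ to $\vartheta(\infty)=B\notin\Z$. Assume also that $G(s)=O(|s|^{-b})$ at $0$ and $G(s)=O(|s|^{-B})$ at infinity. Let $p$ be a real polynomial of degree $n<B-1$ which is positive on $(-\infty,0)$. Then
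\[
h(t)=\frac1{2\pi i}\vl e^{st}p(s)G(s)\,ds
\]
changes sign at most $n-\lfloor b\rfloor$ times on $\R$.
\end{lemma}

\begin{proof}
Closing the contour to the right gives $h=0$ on $(-\infty,0]$. Folding it onto the cut gives, for $t>0$,
\[
h(t)=\int_0^\infty e^{-ut}\rho(u)\,du,\qquad \rho(u)=\frac1\pi\,p(-u)\,r(u)\sin(\pi\vartheta(u)).
\]
The function $\rho$ is not identically zero and has at most $\lfloor B\rfloor-\lfloor b\rfloor$ sign changes. Cauchy's theorem, applied to $s^jp(s)G(s)$ in the cut plane, shows that $\int_0^\infty u^j\rho(u)\,du=0$ for $0\leq j<\lfloor B\rfloor-n$.

Suppose that $h$ vanishes at distinct points $t_1,\ldots,t_Z>0$. Then $\rho$ is orthogonal to the above powers $u^j$ and to the functions $e^{-t_iu}$. This is a list of $d=\lfloor B\rfloor-n+Z$ functions. By Rolle's theorem, a non-trivial combination of the first $m$ of them has at most $m-1$ real zeros, counted with multiplicity. If $\rho$ had fewer than $d$ sign changes, some combination would therefore change sign exactly where $\rho$ does, and could not be orthogonal to $\rho$. Hence $d\leq\lfloor B\rfloor-\lfloor b\rfloor$, that is, $Z\leq n-\lfloor b\rfloor$.
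\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
We use the fact that a pointwise limit of functions with at most $m$ sign changes has at most $m$ sign changes.

(1) For $\delta>0$, the function $(1+s^\alpha/\delta)^{-\delta}$ is the Laplace transform of an entrance law of the self-similar branching process with immigration of index $\alpha$, see \cite[Section 4.2]{Patie}. Put $G(s)=s^{-b}(1+s^\alpha/\delta)^{-\delta}$. Its phase
\[
\vartheta(u)=b+\frac\delta\pi\arg\big(1+u^\alpha e^{i\pi\alpha}/\delta\big)
\]
increases from $b$ to $B=b+\alpha\delta$. So the lemma applies with $p=1$ when $\delta$ is large and $B\notin\Z$. On $\Re(s)=1$ we have
\[
|1+s^\alpha/\delta|^{-\delta}\leq\big(1+\cos(\pi\alpha/2)|s|^\alpha/\delta\big)^{-\delta},
\]
and the right-hand side decreases with $\delta$. By dominated convergence and \eqref{eq:hankel}, $h(t)\to t^{b-1}F_b(t^{-\alpha})$ for $t>0$ as $\delta\to\infty$.

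(2) Let $U(du)=\pi^{-1}a|\sin\pi a|\,u^{a-1}du$. Differentiating in $s$, one checks that
\[
s^a=\int_0^\infty\Big(\frac su-\log\Big(1+\frac su\Big)\Big)U(du).
\]
For $R>0$ put $\mu_R=\int_0^Ru^{-1}U(du)$ and
\[
G_R(s)=s^{-\gamma}\exp\Big(-\int_0^R\log\Big(1+\frac su\Big)U(du)\Big).
\]
The phase of $G_R$ is $\vartheta(u)=\gamma+U((0,u\wedge R))$. For large $R$ with $\vartheta(\infty)\notin\Z$, the lemma applies with $p(s)=(s+c)^2+\eta$. The resulting function $h_R$ has at most $2-\lfloor\gamma\rfloor\leq3$ sign changes.

As $R\to\infty$, we have $e^{\mu_Rs}G_R(s)\to s^{-\gamma}e^{s^a}$. On $\Re(s)=1$, the inequality $|1+s/u|\geq1+1/u$ gives $|e^{\mu_Rs}G_R(s)|\leq e\,|e^{\mu_{R_0}s}G_{R_0}(s)|$ for $R\geq R_0$. By dominated convergence and \eqref{eq:dual}, $a\,h_R(\mu_R-x)$ tends to $(F''-2cF'+(c^2+\eta)F)(x)$.
\end{proof}

\section{Basic properties of exponential functionals of subordinators}

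Let $\xi$ be a subordinator, killed at rate $q\geq0$, with Laplace exponent
\[
\phi(s)=q+\mathrm{d}s+\int_0^\infty(1-e^{-sy})\,\Pi(dy),\qquad\phi\not\equiv0 .
\]
Let $I=\int e^{-\xi_t}dt$, the integral being taken over the lifetime of $\xi$. We recall from \cite{BY01,BY} that
\begin{equation}\label{eq:mom}
\E[I^k]=\frac{k!}{\phi(1)\cdots\phi(k)},\qquad k\geq1 .
\end{equation}
Thus $\E[e^{\mu I}]<\infty$ for $\mu<\phi(\infty)$, and the moments determine the law.

We shall meet positive solutions $u$ of the equation
\begin{equation}\label{eq:u}
u'(x)=-qu(x)+\int_0^\infty\big(e^{jy}u(xe^y)-u(x)\big)\Pi(dy),\qquad x>0,
\end{equation}
with $j=0$ for survival functions and $j=1$ for densities. Equations of this type are classical \cite{CPY,PRS}, and Haas \cite{Haas} used them to study the failure rate of $I$ at infinity. Put $g=-u'/u$. Whenever differentiation under the integral is allowed, dividing \eqref{eq:u} by $u(x)$ and differentiating gives
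\begin{equation}\label{eq:g}
g'(x)=\int_0^\infty\big(e^yg(xe^y)-g(x)\big)\frac{e^{jy}u(xe^y)}{u(x)}\,\Pi(dy).
\end{equation}

\begin{lemma}\label{lem:max}
Suppose that $\Pi\neq0$, that $g$ is $C^1$ and satisfies \eqref{eq:g}, and that $g'>0$ near infinity. If $x>0$ and $g\geq0$ on $[x,\infty)$, then $g'(x)>0$.
\end{lemma}

\begin{proof}
Otherwise $g'$ has a largest zero $x_0\geq x$. Then $g(x_0)\geq0$ and $g$ is strictly increasing on $[x_0,\infty)$. So the integrand in \eqref{eq:g} is positive at $x_0$, which contradicts $g'(x_0)=0$.
\end{proof}

\begin{thm}\label{thm:ifr}
For every subordinator, killed or not, the function $x\mapsto\P(I>x)$ is log-concave.
\end{thm}

\begin{proof}
Assume first that $\mathrm{d}=0$ and that $\Pi$ is carried by $[\eta,\infty)$ for some $\eta>0$. If $\Pi=0$, then $I$ is exponential, so let $\Pi\neq0$. Put $\lambda=q+\Pi([\eta,\infty))$ and $u(x)=\P(I>x)$. Conditioning on the first jump or killing time gives
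\[
u(x)=e^{-\lambda x}+\int_0^xe^{-\lambda(x-t)}\int u(te^y)\,\Pi(dy)\,dt .
\]
Hence $u$ solves \eqref{eq:u} with $j=0$, and $0\leq g\leq\lambda$. Also $e^{-\lambda x}\leq u(x)\leq C_\mu e^{-\mu x}$ for every $\mu<\lambda$. These bounds justify \eqref{eq:g}. Taking $\mu>\lambda e^{-\eta}$, they also give
\[
0\leq\lambda-g(x)\leq\lambda\,u(xe^\eta)/u(x)\longrightarrow0,\qquad x\to\infty .
\]
Therefore $e^yg(xe^y)>g(x)$ for all $y\geq\eta$ when $x$ is large, and $g'>0$ near infinity. By Lemma \ref{lem:max}, $g$ is increasing on $(0,\infty)$.

In general, replace $(\mathrm{d},\Pi)$ by $(0,\Pi|_{[1/n,\infty)}+n\mathrm{d}\,\delta_{1/n})$. The Laplace exponents converge to $\phi$, so the exponential functionals converge in law by \eqref{eq:mom}. Log-concavity of the survival function is preserved in the limit.
\end{proof}

We now specialize to a Pochhammer exponent, the counterpart for subordinators of the family considered in \cite{Patie}. For the Mittag-Leffler distribution, the identification in (1) below is classical, see \cite{BY01}.

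\begin{prop}\label{prop:poch}
Let $0<\alpha<1$, $\beta\geq0$ and $\phi(s)=(\beta+\alpha s)_\alpha=\Gamma(\beta+\alpha s+\alpha)/\Gamma(\beta+\alpha s)$.
\begin{enumerate}
\item $\phi$ is the Laplace exponent of a subordinator with $q=(\beta)_\alpha$, $\mathrm{d}=0$ and
\[
\Pi(dy)=\frac{e^{-(1+\beta/\alpha)y}}{\Gamma(1-\alpha)(1-e^{-y/\alpha})^{1+\alpha}}\,dy .
\]
Its exponential functional has density $\Gamma(\alpha+\beta)F$.
\item If $x>0$ and $F'\leq0$ on $[x,\infty)$, then $(\log F)''(x)<0$. In particular, \textup{(A)} holds when $\beta\geq\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
An integration by parts and the beta integral give
\[
(z)_\alpha=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty(1-e^{-zv})\frac{e^{-\alpha v}\,dv}{(1-e^{-v})^{1+\alpha}},\qquad\Re(z)\geq0 .
\]
Taking $z=\beta+\alpha s$ and $y=\alpha v$ yields the characteristics of $\phi$. The density is identified by comparing \eqref{eq:mellin} with \eqref{eq:mom}.

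Now take $u=F$ and $j=1$. On $\Re(s)=2$, the Mellin transforms of the two sides of \eqref{eq:u} are $-(s-1)M(s-1)$ and $-\phi(s-1)M(s)$. They are equal by \eqref{eq:mellin}, so \eqref{eq:u} holds. Locally uniformly in $x>0$, the integrand in \eqref{eq:g} is $O(y)$ at $0$ and is bounded, so \eqref{eq:g} holds too. We saw after \eqref{eq:asy} that $g'>0$ near infinity, and Lemma \ref{lem:max} gives the first claim in (2). If $\beta\geq\alpha$, then $F'=-F_{\beta-\alpha}<0$ on $(0,\infty)$.
\end{proof}

\section{Log-concavity of the Wright function via$\ldots$}

For $\beta\geq1$ property (A) holds by Proposition \ref{prop:poch}, and (B) and (C) follow from Lemma \ref{lem:laplace} below. We now state the main result, which covers the other values of $\beta$.

\begin{thm}\label{thm:main}
Let $0\leq\beta<1$.
\begin{enumerate}
\item There is $\alpha_c(\beta)\in(0,1)$ such that \textup{(A)} holds if and only if $\alpha\leq\alpha_c(\beta)$.
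\item The system \eqref{eq:system} has exactly one solution $(\alpha_0,\beta_0)$ in $(0,1)^2$. If $\beta\geq\beta_0$, then $\alpha_c(\beta)=\alpha_*(\beta)$ and
\[
\textup{(A)}\iff\textup{(B)}\iff\textup{(C)}.
\]
\item If $\beta<\beta_0$, then $\alpha_c(\beta)<\alpha_*(\beta)$. For all $\alpha$ slightly larger than $\alpha_c(\beta)$, \textup{(B)} and \textup{(C)} hold while \textup{(A)} fails.
\item If $0<\beta<\beta_0$, then for all $\alpha$ slightly smaller than $\alpha_*(\beta)$, \textup{(C)} holds while \textup{(B)} fails.
\end{enumerate}
\end{thm}

We divide the proof into several lemmas. Except in Lemma \ref{lem:laplace}, we assume $0\leq\beta<1$, and we write
\[
\eps=1-\alpha,\qquad z_k=\beta+k\eps,\qquad w_k=1-\beta+k\alpha=k+1-z_k .
\]
By the reflection formula,
\begin{equation}\label{eq:ck}
c_k:=F^{(k)}(0)=\frac{(-1)^k}{\Gamma(\beta-k\alpha)}=\frac1\pi\,\Gamma(w_k)\sin(\pi z_k).
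\end{equation}
We set $T_k=c_k^2-c_{k-1}c_{k+1}$ for $k\geq1$ and $\psi=(F')^2-FF''$. Thus (A) means $\psi\geq0$ on $[0,\infty)$, (C) means $T_1\geq0$, and \eqref{eq:system} reads $T_1=T_2=0$.

\subsection{$\ldots$ Tur\'an inequalities at the origin}
The first lemma extends an analysis of successive derivatives which was carried out in \cite{FS} for $\beta=1-\alpha$.

\begin{lemma}\label{lem:turan}
Let $\beta<\alpha$. Then $F$ increases up to a point $m_1>0$ and decreases afterwards. If $T_k\geq0$ for every $k\geq1$ such that $z_{k+1}<1$, then \textup{(A)} holds.
\end{lemma}

\begin{proof}
Write $f_k=F^{(k)}=(-1)^kF_{z_k-k}$. Let $N\geq1$ be the largest integer with $z_N<1$, so that $c_1,\ldots,c_N>0$. By Proposition \ref{prop:count}(1), $f_k$ has at most $k$ sign changes on $(0,\infty)$ for $k\leq N$, and $f_{N+1}$ has at most $N$.

We claim that there are points $\infty=m_0>m_1>\cdots>m_N>m_{N+1}=0$ such that, for $0\leq k\leq N$,
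\begin{equation}\label{eq:shape}
f_k>0\text{ on }(0,m_k),\qquad f_{k+1}\geq0\text{ on }(0,m_{k+1}),\qquad f_{k+1}\leq0\text{ on }(m_{k+1},m_k).
\end{equation}
Suppose that $f_k$ has exactly $k$ sign changes and that $f_k\geq0$ up to the first of them, $m_k$. This is true for $k=0$ with $m_0=\infty$. Since $f_k$ vanishes at its sign changes and at infinity, the mean value theorem gives two facts. First, every point of $(0,m_k)$ where $f_{k+1}>0$ is followed in $(0,m_k)$ by a point where $f_{k+1}<0$. Second, $f_{k+1}$ has at least $k$ sign changes to the right of any point of $(0,m_k)$ where it is negative.

If $k=N$, the bound on the number of sign changes forces $f_{N+1}\leq0$ on $(0,m_N)$. If $k<N$, then $f_{k+1}(0)>0$. The bound then forces $f_{k+1}$ to have exactly one sign change $m_{k+1}$ in $(0,m_k)$, and exactly $k+1$ in all. In both cases $f_k>0$ on $(0,m_k)$, because $f_k$ is analytic, non-negative and unimodal there. The claim follows by induction. For $k=0$ it gives the first assertion of the lemma.

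Put $\psi_k=f_{k+1}^2-f_kf_{k+2}$, so that $\psi_k(0)=T_{k+1}$. We show that $\psi_k\geq0$ on $[0,m_{k+1}]$ for $k=N-1,\ldots,0$. On $[m_{k+2},m_{k+1}]$ this is clear from \eqref{eq:shape}, since $f_k\geq0\geq f_{k+2}$. This settles $k=N-1$. For $k\leq N-2$, we have $f_{k+1}>0$ on $[0,m_{k+2}]$, and on this interval
\[
\Big(\frac{\psi_k}{f_{k+1}}\Big)'=\frac{f_k\,\psi_{k+1}}{f_{k+1}^2}\geq0
\]
by the induction hypothesis. Since $T_{k+1}\geq0$, we get $\psi_k\geq0$ there too. Thus $\psi=\psi_0\geq0$ on $[0,m_1]$. On $[m_1,\infty)$ we have $\psi>0$ by Proposition \ref{prop:poch}.
\end{proof}

To study the numbers $T_k$ we introduce, for $w>1$,
\begin{align}
K(w)=1-\frac{\Gamma(w)^2}{\Gamma(w-\alpha)\Gamma(w+\alpha)}
&=1-\prod_{j\geq0}\Big(1-\frac{\alpha^2}{(w+j)^2}\Big)\label{eq:Kprod}\\
&=\alpha^2\sum_{n\geq1}\frac{\prod_{j=1}^{n-1}(j^2-\alpha^2)}{n!\,(w)_n}.\label{eq:Ksum}
\end{align}
The last equality is Gauss's summation of ${}_2F_1(\alpha,-\alpha;w;1)$. When $k\geq1$ and $z_k<1$, we have $w_k>1$, and we put
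\[
K_k=K(w_k),\qquad\Theta_k=\log\frac{K_k\sin^2(\pi z_k)}{\sin^2(\pi\eps)} .
\]
Since $\sin(\pi z_{k-1})\sin(\pi z_{k+1})=\sin^2(\pi z_k)-\sin^2(\pi\eps)$, formula \eqref{eq:ck} gives
\begin{equation}\label{eq:T}
T_k=\pi^{-2}\,\Gamma(w_{k-1})\Gamma(w_{k+1})\sin^2(\pi\eps)\,\big(1-e^{\Theta_k}\big).
\end{equation}
Set $A_k=\partial_\beta\log K_k$, $B_k=\partial_\alpha\log K_k$, $C_k=\cot(\pi z_k)$ and $C_0=\cot(\pi\eps)$. Then
\begin{equation}\label{eq:dTheta}
\partial_\beta\Theta_k=A_k+2\pi C_k,\qquad\partial_\alpha\Theta_k=B_k+2\pi(C_0-kC_k).
\end{equation}

\begin{lemma}\label{lem:K}
The function $K$ is strictly decreasing and satisfies
\begin{equation}\label{eq:Kbound}
\frac{\alpha^2}{w}\leq K(w)\leq\frac{\alpha^2}{w-\eps}.
\end{equation}
Whenever these quantities are defined,
\[
0<A_{k+1}\leq A_k\leq2,\qquad 0<B_k\leq2/\alpha,\qquad\partial_\alpha\Theta_k>0 .
\]
\end{lemma}

\begin{proof}
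The terms of \eqref{eq:Ksum} are positive, decreasing and log-convex in $w$. This gives the monotonicity, the lower bound in \eqref{eq:Kbound}, and $0<A_{k+1}\leq A_k$. Since $(j^2-\alpha^2)/(j+1)\leq j-1+\eps$ for $j\geq1$, Gauss's summation gives
\[
K(w)\leq\alpha^2\sum_{n\geq1}\frac{(\eps)_{n-1}}{(w)_n}=\frac{\alpha^2}{w-\eps}.
\]
With $x_j=\alpha^2/(w+j)^2$, the product \eqref{eq:Kprod} yields
\[
-K'(w)\leq\frac2w\sum_{j\geq0}x_j\prod_{i<j}(1-x_i)=\frac2wK(w),
\]
whence $A_k\leq2$. The ratios $\alpha/(w_k+j)$ increase with $\alpha$, so $B_k>0$ by \eqref{eq:Kprod}. By \eqref{eq:Ksum}, $K_k/\alpha^2$ decreases with $\alpha$, so $B_k\leq2/\alpha$. Finally $kC_k\leq k\cot(\pi k\eps)\leq C_0$, because $\cot x$ and $x\cot x$ decrease on $(0,\pi)$. Hence $\partial_\alpha\Theta_k>0$.
\end{proof}

Let us recover the curve $\alpha_*$ of \cite{FS}. Fix $0<\beta<1$. If $2\alpha<\beta$, then $T_1>0$ by the strict log-convexity of $\Gamma$. If $\beta/2\leq\alpha\leq(1+\beta)/2$, then $c_2\leq0<c_0$ and $c_1,c_2$ do not vanish together, so again $T_1>0$. On the remaining interval $(1+\beta)/2<\alpha<1$ we have $z_2<1$, and $\Theta_1$ increases to $+\infty$. So $T_1$ has a unique zero $\alpha_*(\beta)$, where it passes from positive to negative values. This zero is a smooth function of $\beta$, and $z_2<1$ along the curve $\alpha=\alpha_*(\beta)$.

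\begin{lemma}\label{lem:local}
If $z_3<1$, $\Theta_1=0$ and $\Theta_2\leq0$, then $z_2+z_3\geq1$.
\end{lemma}

\begin{proof}
We may assume that $z_2<1/2$. Note that $\eps<1/3$. Put $X=1/K_1$ and $Y=1/K_2$, so that
\[
\sin(\pi z_1)=\sqrt X\sin(\pi\eps),\qquad\sin^2(\pi z_2)\leq Y\sin^2(\pi\eps).
\]
Expanding $\sin(\pi z_1)=\sin(\pi z_2-\pi\eps)$ gives
\[
\big(\sqrt X+\cos(\pi z_2)\big)\sin(\pi\eps)=\sin(\pi z_2)\cos(\pi\eps).
\]
Squaring, we obtain
\[
X+2\sqrt X\cos(\pi z_2)+1=\frac{\sin^2(\pi z_2)}{\sin^2(\pi\eps)}\leq Y .
\]
By \eqref{eq:Kbound}, $X\geq(2-z_2)/\alpha^2\geq3/(2\alpha^2)$ and $Y\leq(3-z_2)/\alpha^2$. Hence $Y-X\leq\alpha^{-2}$, and since $\alpha>2/3$,
\[
\cos(\pi z_2)\leq\frac{1-\alpha^2}{\sqrt6\,\alpha}\leq\frac{5\eps}{2\sqrt6}\leq\frac{3\eps}2\leq\sin\frac{\pi\eps}2 .
\]
Thus $z_2\geq(1-\eps)/2$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:beta0}
There is $\beta_0\in(0,1/2)$ such that, along the curve $\alpha=\alpha_*(\beta)$, the number $T_2$ has the sign of $\beta-\beta_0$. If $\beta\geq\beta_0$, then \textup{(A)} holds at $\alpha=\alpha_*(\beta)$.
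\end{lemma}

\begin{proof}
We work on the curve, where $\Theta_1=0$ and $\Theta_2$ is smooth. If $z_1\geq1/2$, then $\sin(\pi z_2)<\sin(\pi z_1)$ and $K_2<K_1$, so $\Theta_2<0$. This applies in particular when $\beta\geq1/2$.

As $\beta\to0$, we have $c_0\to0$, hence $c_1^2=c_0c_2\to0$. Since $z_1<(1+\beta)/2$, formula \eqref{eq:ck} shows that $z_1\to0$. So $z_2+z_3<1$ for small $\beta$, and then $\Theta_2>0$ by Lemma \ref{lem:local}.

To prove the first assertion, it remains to show that $\Theta_2$ has a negative derivative along the curve at each of its zeros. This derivative is $-J/\partial_\alpha\Theta_1$, where
\[
J=\partial_\beta\Theta_1\,\partial_\alpha\Theta_2-\partial_\beta\Theta_2\,\partial_\alpha\Theta_1 .
\]
The addition formula for the cotangent reads $C_0C_1-C_2(C_0+C_1)=1$. With \eqref{eq:dTheta} it gives
\begin{align*}
J=4\pi^2&+A_1B_2-A_2B_1\\
&+2\pi\big[(A_1-A_2)(C_0-C_1)+A_1(C_1-2C_2)+B_2C_1-B_1C_2\big].
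\end{align*}
At a zero of $\Theta_2$ we have $c_1c_3=c_2^2>0$, so $z_3<1$ and $\alpha>2/3$. We saw above that $z_1<1/2$ at such a point, and Lemma \ref{lem:local} gives $z_2>1/3$. Therefore
\[
C_0>C_1>C_2^+:=\max(C_2,0),\qquad C_2^+<3/5 .
\]
By Lemma \ref{lem:K}, $A_2\leq A_1\leq2$ and $B_1\leq3$. So the bracket is at least $-(A_1+B_1)C_2^+\geq-3$, and $J\geq4\pi^2-6-6\pi>0$.

Now let $\beta\geq\beta_0$, so that $\Theta_1=0$ and $\Theta_2\leq0$. If $k\geq3$ and $z_k<1$, Lemma \ref{lem:local} gives $z_2+z_k\geq1$, whence $\sin(\pi z_k)\leq\sin(\pi z_2)$. As $K_k<K_2$, we get $\Theta_k\leq0$. By \eqref{eq:T}, Lemma \ref{lem:turan} applies.
\end{proof}

\subsection{$\ldots$ a variation of the index}
We now show that a degenerate log-concave Wright function loses its log-concavity when $\alpha$ increases.

\begin{lemma}\label{lem:trans}
Let $\alpha>\max(\beta,1/2)$ and suppose that \textup{(A)} holds. If $\psi(x_0)=0$ for some $x_0\geq0$, then $\partial_\alpha\psi(x_0)<0$.
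\end{lemma}

\begin{proof}
For $x_0=0$ this follows from \eqref{eq:T} and $\partial_\alpha\Theta_1>0$. Let $x_0>0$, and put $\ell=\log F$, $c=\ell'(x_0)$ and
\[
v=F''-2cF'+c^2F=F\big(\ell''+(\ell'-c)^2\big).
\]
The analytic function $\ell''\leq0$ vanishes at $x_0$ to some even order $2m$, and $(\ell'-c)^2$ vanishes to order $4m+2$. Hence $v(x_0)=v'(x_0)=0$, and $v<0$ in a punctured neighbourhood of $x_0$.

If $v$ changed sign twice on $(x_0,\infty)$, then for small $\eta>0$ the function $v+\eta F$ would change sign at least four times, since it has two more sign changes near $x_0$. This contradicts Proposition \ref{prop:count}(2). So $v$ changes sign at most once on $(x_0,\infty)$.

With the notation of \eqref{eq:dual}, consider the entire function
\[
V(r)=\frac a{2\pi i}\vl s^{r-\gamma}(s+c)^2e^{s^a-x_0s}\,ds .
\]
For $r<0$, Fubini's theorem gives
\begin{equation}\label{eq:V}
V(r)=\frac1{\Gamma(-r)}\int_0^\infty y^{-r-1}v(x_0+y)\,dy .
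\end{equation}
Since $v(x_0+y)=O(y^2)$, this identity extends analytically to $r<2$. Integrating the derivative of $s^{1-\gamma}(s+c)^2e^{s^a-x_0s}$ along $\Re(s)=1$, we find
\[
aV(a)+(1-\gamma)v(x_0)+x_0v'(x_0)+2\big(F''(x_0)-cF'(x_0)\big)=0 .
\]
The last three terms vanish, so $V(a)=0$. As $\Gamma(-a)>0$, this means that
\begin{equation}\label{eq:mean}
\int_0^\infty y^{-a-1}v(x_0+y)\,dy=0 .
\end{equation}
Consequently there is $y_1>0$ such that $(y-y_1)\,v(x_0+y)\geq0$ for all $y>0$. From \eqref{eq:V} and \eqref{eq:mean} we obtain
\begin{align*}
V'(0)&=-\int_0^\infty(y^a-y_1^a)\,y^{-a-1}v(x_0+y)\,dy<0,\\
V'(a)&=-\frac1{\Gamma(-a)}\int_0^\infty\log(y/y_1)\,y^{-a-1}v(x_0+y)\,dy<0 .
\end{align*}

We now vary $a$, keeping $\beta$, $c$ and $x_0$ fixed. Since $-\gamma=a(1-\beta)-1$, formula \eqref{eq:dual} gives
\[
\partial_av(x_0)=\frac{v(x_0)}a+(1-\beta)V'(0)+V'(a)<0 .
\]
Thus $\partial_\alpha v(x_0)>0$. Finally $\psi=(F'-cF)^2-Fv$, so that $\partial_\alpha\psi(x_0)=-F(x_0)\,\partial_\alpha v(x_0)<0$.
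\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $\mathcal A$ be the set of $\alpha\in(0,1)$ for which (A) holds. It is closed in $(0,1)$. It contains every $\alpha\leq\beta$ by Proposition \ref{prop:poch}. It contains every $\alpha$ with $\beta<\alpha\leq1/2$ by Lemma \ref{lem:turan}, since then $z_2\geq1$.

Let $\alpha_1\in\mathcal A$ with $\alpha_1>\max(\beta,1/2)$. Choose $x_1>0$ such that $F'(x_1)<0$ when $\alpha=\alpha_1$. The same inequality holds for $\alpha$ near $\alpha_1$. For such $\alpha$, the point $x_1$ lies beyond the mode, and $\psi>0$ on $[x_1,\infty)$ by Proposition \ref{prop:poch}. On the compact interval $[0,x_1]$, Lemma \ref{lem:trans} shows that $\psi>0$ for all $\alpha$ slightly smaller than $\alpha_1$. So $\mathcal A$ contains a left neighbourhood of each of its points. Being closed, it is an interval with left end $0$.

It remains to see that $\sup\mathcal A<1$. If $\beta>0$, then $\psi(0)=T_1<0$ for $\alpha>\alpha_*(\beta)$. If $\beta=0$, then \eqref{eq:ck} gives $|c_k|\leq k!\,k\eps$, and by dominated convergence
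\[
\lim_{\alpha\to1}\frac{F(x)}{\eps}=\sum_{k\geq1}kx^k=\frac x{(1-x)^2},\qquad0<x<1 .
\]
The logarithm of the limit has second derivative $4$ at $x=1/2$. So (A) fails for $\alpha$ close to $1$.
\end{proof}

\subsection{$\ldots$ the Mittag-Leffler function}
Write $\Delta=2(\Lap')^2-\Lap\Lap''$. The first part of the next lemma is the classical moment inequality for log-concave densities on a half-line, see \cite{KPB}. Its relevance to (B) was observed in \cite{FS}.

\begin{lemma}\label{lem:laplace}
Let $\beta\geq0$. If \textup{(A)} holds, then $\Delta>0$ on $[0,\infty)$. Moreover, as $\lambda\to\infty$, locally uniformly in $\alpha\in(0,1)$,
\begin{equation}\label{eq:Delta}
\Delta(\lambda)=2T_1\lambda^{-6}+6(c_1c_2-c_0c_3)\lambda^{-7}+O(\lambda^{-8}).
\end{equation}
In particular \textup{(A)} implies \textup{(B)}, and \textup{(B)} implies \textup{(C)}.
\end{lemma}

\begin{proof}
Let $h(x)=e^{-\lambda x}F(x)$. Let $h_0$ be the multiple of an exponential density with the same mass and first moment as $h$. By \eqref{eq:asy}, $h\neq h_0$, so $h-h_0$ changes sign at least twice. If (A) holds, then $\log(h/h_0)$ is concave. Hence the signs of $h-h_0$ are $-,+,-$, with changes at some points $x_1<x_2$, and
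\[
\int_0^\infty x^2(h-h_0)\,dx=\int_0^\infty(x-x_1)(x-x_2)(h-h_0)\,dx<0 .
\]
This is the inequality $\Lap''(\lambda)<2\Lap'(\lambda)^2/\Lap(\lambda)$.

Next, Taylor's formula on $[0,1]$ gives, for $j=0,1,2$,
\[
(-1)^j\Lap^{(j)}(\lambda)=\sum_{k=0}^3\frac{(k+j)!}{k!}\,c_k\,\lambda^{-k-j-1}+O(\lambda^{-j-5}).
\]
The contribution of $[1,\infty)$ is exponentially small, because $F$ is positive with integral $1/\Gamma(\alpha+\beta)$. Both estimates are locally uniform in $\alpha$. Multiplying out yields \eqref{eq:Delta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)--(4)]
By Lemma \ref{lem:beta0}, the only solution of \eqref{eq:system} in $(0,1)^2$ is $(\alpha_*(\beta_0),\beta_0)$. If $\beta\geq\beta_0$, the same lemma and part (1) show that (A) holds for all $\alpha\leq\alpha_*(\beta)$. So (C) implies (A), and Lemma \ref{lem:laplace} completes the proof of (2).

Let $0<\beta<\beta_0$ and $\alpha=\alpha_*(\beta)$. Then $T_1=0$ and
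\[
c_1c_2-c_0c_3=c_0T_2/c_1<0 .
\]
By \eqref{eq:Delta}, $\Delta(\lambda)<0$ for some $\lambda$, and this remains true for nearby values of $\alpha$. This proves (4). It also gives $\alpha_c(\beta)<\alpha_*(\beta)$. For $\beta=0$, that inequality is contained in (1).

Finally, let $0\leq\beta<\beta_0$. At $\alpha=\alpha_c(\beta)$ we have $T_1>0$, and $\Delta>0$ on $[0,\infty)$ by Lemma \ref{lem:laplace}. By \eqref{eq:Delta}, there is $\lambda_0$ such that $\Delta>0$ on $[\lambda_0,\infty)$ for all $\alpha$ near $\alpha_c(\beta)$. By continuity, the same is true on $[0,\lambda_0]$. So (B) and (C) hold in a neighbourhood of $\alpha_c(\beta)$, whereas (A) fails to the right of this point. This proves (3).
\end{proof}

\section{Some concluding remarks}

\subsection{The critical index below $\beta_0$}
For $\beta<\beta_0$ we have no closed formula for $\alpha_c(\beta)$, and we do not determine the exact range of (B). The proof of Theorem \ref{thm:main} does characterize $\alpha_c(\beta)$: it is the only $\alpha>1/2$ for which $(\log F)''$ is non-positive on $(0,\infty)$ and vanishes at some point there. Thus log-concavity first breaks down away from the origin, and this is why (C) cannot detect it.

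Lemma \ref{lem:turan} gives explicit lower bounds. For instance, let $\beta=0$ and $\alpha=5/6$. Then $\Theta_1=\log K_1<0$, and \eqref{eq:Kbound} gives $K_k\leq5/(6k+6)$. Hence, for $2\leq k\leq5$,
\[
K_k\sin^2(\pi z_k)\leq\frac5{24}<\frac14=\sin^2(\pi\eps).
\]
So $5/6\leq\alpha_c(0)<1$, which improves the bound $4/5$ of \cite{FS}.

\subsection{General subordinators}
By the Lamperti representation, Theorem \ref{thm:ifr} says that the lifetime of any non-increasing positive self-similar Markov process which is absorbed in finite time has an increasing failure rate. It also produces log-concave densities. Suppose that $\phi(s)=\phi_0(s+1)$, where $\phi_0$ is the Laplace exponent of a subordinator with exponential functional $I_0$. By \eqref{eq:mom}, the density of $I$ is $\phi(0)\P(I_0>x)$, and it is therefore log-concave. For $\phi(s)=(\beta+\alpha s)_\alpha$ this situation occurs when $\beta\geq\alpha$. So the result of \cite{FS} for that range of parameters is a special case of a property of all subordinators.

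\end{document}
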